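# Uniform inference for signal strength when the noise is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A low-rank signal with randomly oriented directions is added to a noise matrix of unknown distribution. We construct confidence sets for the signal strengths from the observed eigenvalues alone. If the noise has a regular Tracy–Widom edge, their coverage tends to the nominal level uniformly over all vectors of strengths, including zero, critical, tied and arbitrarily large ones. They also agree asymptotically with the sets that one would compute if the law of the noise were known. This covers the approximate factor model with Gaussian noise of unknown separable covariance. A second construction works in finite samples. It gives upper confidence bounds for completely arbitrary noise, and two-sided sets for any noise without outliers.

## 1. Introduction

### 1.1. Motivation

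Consider an $N\times S$ panel $X=LF^{\mathsf T}+\mathcal E$ with a few factors. The leading principal components reveal a factor only if its strength exceeds a threshold set by the noise $\mathcal E$ (Baik, Ben Arous and Péché, 2005; Onatski, 2012). One therefore wants confidence sets for the strengths that remain valid near this threshold. Bykhovskaya, Gorin and Sodin (2025), henceforth BGS, obtained such intervals for four Gaussian models in which the law of the noise eigenvalues is known up to scale.

In applications this law is unknown, because idiosyncratic errors are heteroskedastic and are correlated across units and over time. The threshold, the spectral edge and the scale of the fluctuations all depend on these correlations. In the critical regime the edge matters at the precision $N^{-2/3}$, so even a slight misspecification invalidates the approximation.

BGS raise this problem in their Section 6.2. They conjecture that their method extends to general noise, outline a plug-in scheme for approximate factor models, and point to the choice of the edge as the delicate step. Dörnemann and Lopes (2025) allow an unknown covariance, but exclude the critical region. This paper treats unknown noise and critical signals together.

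### 1.2. Models and results

We study a symmetric model and a factor model. The signal has rank at most $r$. Its directions are rotationally invariant and independent of the noise, as in Benaych-Georges and Nadakuditi (2012). There are three results.

1. **Exact uniform inference (Theorem 4.2).** Keep the observed bulk eigenvalues, replace the largest ones by a fitted sample of the Airy$_1$ point process, and use the result as the noise spectrum in a bootstrap. If the noise has a regular Tracy–Widom edge, this reproduces the joint law of the $r$ largest eigenvalues uniformly over all strengths. The resulting confidence sets are asymptotically exact, and they match those computed with known noise.

2. **Approximate factor models (Theorem 4.3).** The edge condition holds for Gaussian noise with unknown cross-sectional and temporal covariance matrices, provided their spectra have no isolated points. It also holds for invariant ensembles with an unknown convex potential.

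3. **Arbitrary noise (Theorem 4.4).** Interlacing gives upper confidence bounds that are valid for every noise matrix and every $N$. If the noise has no outliers, it gives two-sided sets. For Gaussian directions, their conservativeness is bounded by an explicit function of the observed eigenvalues.

### 1.3. Econometrics and statistics contributions

The observed spectrum has been used as a proxy for the noise spectrum in point estimation, notably by Nadakuditi (2014) and by Donoho, Gavish and Romanov (2023). The latter impute the top of the noise spectrum by a deterministic square-root profile. Extrapolating eigenvalues linearly in $j^{2/3}$ goes back to Onatski (2010), and our estimate of the edge is of this type. For inference at the threshold the imputed eigenvalues must also have the right fluctuations, which is why we sample them.

The ordinary bootstrap can fail for leading eigenvalues in high dimension (El Karoui and Purdom, 2016). Dörnemann and Lopes (2025) give a consistent bootstrap in the subcritical regime, and Ding, Hu and Xie (2026) give a multiplier bootstrap for inference on the edge. To our knowledge, no earlier method has asymptotically exact coverage for signal strength across the transition when the noise spectrum is unknown.

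Our uniformity also goes beyond the limit theorem of BGS, which has distinct strengths, of which at most one is critical and the others are fixed. Inverting a bootstrap test at each parameter value follows Hansen (1999), Mikusheva (2007) and Section 3.3 of BGS.

### 1.4. Mathematical contributions

The limit laws of spiked eigenvalues differ between regimes; see Benaych-Georges, Guionnet and Maïda (2011), Bloemendal and Virág (2013, 2016), BGS, and Bao, Wang and Zhu (2026). We do not compute any of them.

The number of eigenvalues above a level is determined by a small random matrix $M$, whose law does not involve the strengths. The strengths only select an algebraic hypersurface across which this number changes. We show that a standardized version of $M$ stays away from any such hypersurface with high probability. This one argument covers all configurations of strengths.

To apply it to separable noise, we prove an edge local law without the usual factor $N^\varepsilon$. The argument is a second-moment loop equation in the spirit of Bourgade, Mody and Pain (2022).

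### 1.5. Outline of the paper

Section 2 defines the models, Section 3 gives the procedures, and Section 4 states the theorems. Section 5 discusses their limits, and Section 6 concludes. The proofs are in Appendices A and B.

## 2. Signal plus noise models with unknown noise

Fix $r\ge1$. The parameter is $\theta=(\theta_1\ge\dots\ge\theta_r\ge0)$. Zeros are allowed, so $r$ is only an upper bound on the rank.

A *random frame* of size $N\times r$ is a matrix of one of two types. A *Haar* frame is uniformly distributed among matrices with orthonormal columns. A *Gaussian* frame has i.i.d. centered Gaussian entries of variance $1/N$. The type of each frame is known. The frames and the noise are independent.

### 2.1. Symmetric model

We observe
$$\mathbf A=U\operatorname{diag}(\theta)U^{\mathsf T}+\mathcal E,\tag{2.1}$$
where $U$ is an $N\times r$ random frame and $\mathcal E$ is real symmetric. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $\mathbf A$, and $\mu_1\ge\dots\ge\mu_N$ those of $\mathcal E$.

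### 2.2. Factor model

For $N\le S$ we observe
$$X=\sqrt S\,U\operatorname{diag}(\sqrt\theta)\,V^{\mathsf T}+\mathcal E,\tag{2.2}$$
where $U$ and $V$ are random frames of sizes $N\times r$ and $S\times r$. Now $\lambda_j$ and $\mu_j$ are the eigenvalues of $XX^{\mathsf T}/S$ and $\mathcal E\mathcal E^{\mathsf T}/S$.

When the noise is rotationally invariant, Haar frames give the same eigenvalue law as arbitrary deterministic orthonormal directions. The Wigner and factor models of BGS are thus special cases. So is their spiked covariance model, with $U$ Haar, $V$ Gaussian, and $\theta$ shifted by one.

**Remark 2.1.** Some restriction on the directions is unavoidable. Let $r=1$, let the factor be Gaussian, and let the noise columns be i.i.d. Gaussian with unknown covariance $\Sigma$. If the loading vector $u$ is deterministic, then $(\Sigma,\theta)$ and $(\Sigma-\varepsilon uu^{\mathsf T},\theta+\varepsilon)$ generate the same data.

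### 2.3. A common form

Both models can be written as
$$Y=H+WJW^{\mathsf T},$$
with $Y$ and $H$ of size $N'\times N'$ and $J$ of size $q\times q$. In (2.1) take $N'=N$, $q=r$, $Y=\mathbf A$, $H=\mathcal E$, $W=U$ and $J=\operatorname{diag}(\theta)$. In (2.2) take $N'=N+S$, $q=2r$, and
$$H=\frac1{\sqrt S}\begin{pmatrix}0&\mathcal E\\\mathcal E^{\mathsf T}&0\end{pmatrix},\qquad W=\begin{pmatrix}U&0\\0&V\end{pmatrix},\qquad J=\begin{pmatrix}0&\operatorname{diag}(\sqrt\theta)\\\operatorname{diag}(\sqrt\theta)&0\end{pmatrix}.$$

Let $y_j$ and $h_j$ be the eigenvalues of $Y$ and $H$ in decreasing order. Put $y_j=+\infty$ for $j\le0$ and $y_j=-\infty$ for $j>N'$. The perturbation has at most $r$ eigenvalues of each sign, so Weyl's inequalities give
$$y_{j+r}\le h_j\le y_{j-r},\qquad \bigl|\#\{j:\lambda_j>x\}-\#\{j:\mu_j>x\}\bigr|\le r\quad\text{for all }x.\tag{2.3}$$

By invariance of the frames, the law of $(\lambda_j)$ given $\mathcal E$ depends only on $\theta$ and $(\mu_j)$. More precisely, given $\mathcal E$, the spectrum of $Y$ is distributed as that of $\operatorname{diag}(h)+W_0JW_0^{\mathsf T}$. Here $W_0=U$ in the symmetric model. In the factor model, writing $u_j$ and $v_j$ for the rows of the frames, $W_0$ has rows
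$$w_j=\tfrac1{\sqrt2}(u_j,v_j),\quad w_{N'+1-j}=\tfrac1{\sqrt2}(u_j,-v_j)\quad(j\le N),\qquad w_j=(0,v_j)\quad(N<j\le S).$$

## 3. Construction of confidence sets

### 3.1. Known noise

Let $F$ be a distribution function on $\mathbb R^r$ with marginals $F_k$. Put
$$\Upsilon_F(x)=\max_{k\le r}|2F_k(x_k)-1|,\qquad p(F)=\mathbb P\bigl(\Upsilon_F(\xi)\ge\Upsilon_F(\lambda_1,\dots,\lambda_r)\bigr),$$
where $\xi$ has law $F$ and the data are held fixed.

Let $F_\theta$ be the true distribution function of $(\lambda_1,\dots,\lambda_r)$ under $\theta$. An oracle who knows the law of the noise can compute
$$\mathcal C_\alpha=\{\theta:\ p(F_\theta)>\alpha\}.$$
For $r=1$ and white Gaussian noise this is the equal-tailed bootstrap interval of BGS.

### 3.2. Unknown noise: the Airy bootstrap

Let $\gamma_j=(3\pi j/2)^{2/3}$. Choose integers $K=K_N\to\infty$ with $K\le N^{1/4}$.

**Procedure 3.1.**

*Step 1.* Estimate the edge and its scale by
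$$\hat\lambda_+=\frac{4\lambda_K-\lambda_{8K}}3,\qquad \hat d=\frac{\lambda_K-\lambda_{8K}}{3\gamma_K}.$$

*Step 2.* Sample the Airy$_1$ point process $\mathfrak a_1>\mathfrak a_2>\cdots$ and set
$$\mu_j^*=\max\bigl(\hat\lambda_++\hat d\,\mathfrak a_j,\ \lambda_K\bigr)\quad(j<K),\qquad \mu_j^*=\lambda_j\quad(j\ge K).$$

*Step 3.* For a candidate $\theta$, generate (2.1) or (2.2) with fresh frames and a diagonal noise matrix whose spectrum $(\mu_j)$ is $(\mu_j^*)$. Let $\hat F_\theta$ be the distribution function of the $r$ largest resulting eigenvalues. It is taken over both the Airy sample and the frames.

*Step 4.* Report $\hat{\mathcal C}_\alpha=\{\theta:\ p(\hat F_\theta)>\alpha\}$.

The coordinate projections of $\hat{\mathcal C}_\alpha$ are simultaneous confidence sets for the individual strengths. No covariance matrix is estimated.

### 3.3. Arbitrary noise: interlacing bounds

For $g\in[-\infty,\infty)^{N'}$, let $\Lambda_k(g,\theta)$ be the $k$th largest eigenvalue of $\operatorname{diag}(g)+W_0JW_0^{\mathsf T}$, computed with fresh frames. Rows and columns with $g_j=-\infty$ are deleted.

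**Procedure 3.2.** Let $N\ge5r$ and $L>0$. Put
$$\tau=y_{r+1}+L(y_{r+1}-y_{5r}),\qquad g_j^-=y_{j+r},\qquad g_j^+=\min(\tau,y_{j-r}).$$
With the data held fixed, compute for $k\le r$
$$p_k^-(\theta)=\mathbb P\bigl(\Lambda_k(g^-,\theta)\le y_k\bigr),\qquad p_k^+(\theta)=\mathbb P\bigl(\Lambda_k(g^+,\theta)\ge y_k\bigr).$$
Report the set $\mathcal I_\alpha$ of those $\theta$ for which all $2r$ numbers exceed $\alpha/(2r)$.

A small value of $p_k^-$ rejects strengths that are too large, and so yields upper bounds. A small value of $p_k^+$ rejects strengths that are too small.

## 4. Asymptotic and finite-sample guarantees

### 4.1. Regular edges

Let $\mathcal N(y)=\#\{j:\mu_j>y\}$ be the counting function of the noise.

**Assumption 4.1.** There exist a constant $C_0>1$ and, for each $N$, deterministic numbers $\lambda_+$ and $d$ and a deterministic bounded measurable function $\bar{\mathcal N}$ vanishing on $[\lambda_+,\infty)$, with the following properties. First, $|\lambda_+|\le C_0$ and $C_0^{-1}\le N^{2/3}d\le C_0$. In the factor model also $S\le C_0N$ and $\lambda_+\ge C_0^{-1}$. Next, write
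$$n(t)=\mathcal N(\lambda_+-td),\qquad \bar n(t)=\bar{\mathcal N}(\lambda_+-td),\qquad T=1/(C_0d).$$

(i) The points $(\mu_j-\lambda_+)/d$ converge to the Airy$_1$ process in finite-dimensional distributions.

(ii) For $0\le t\le T$,
$$\Bigl|\bar n(t)-\frac2{3\pi}t^{3/2}\Bigr|\le C_0t^2N^{-1/3},\qquad \mathbb E\,|n(t)-n(0)-\bar n(t)|\le C_0(1+t)^{1/4}.$$

(iii) $\mathbb P(\mu_N\ge-C_0)\to1$ and $\int_{-C_0}^\infty|\mathcal N(y)-\bar{\mathcal N}(y)|\,dy=o_P(\sqrt N)$.

Condition (ii) says that the density vanishes like a square root and that the eigenvalue counts are mildly rigid. Condition (iii) is a weak concentration requirement, and it leaves the shape of the bulk unrestricted. None of $\lambda_+$, $d$, $\bar{\mathcal N}$, $C_0$ is known to the statistician.

### 4.2. Uniform validity

**Theorem 4.2.** *Consider either model under Assumption 4.1. There are numbers $\varepsilon_N\to0$ and events of probability at least $1-\varepsilon_N$, depending only on the noise, on which the following hold whatever the true strengths are:*
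$$\sup_\theta\ \sup_{x\in\mathbb R^r}|\hat F_\theta(x)-F_\theta(x)|\le\varepsilon_N,\tag{4.1}$$
$$\mathcal C_{\alpha+\varepsilon_N}\subset\hat{\mathcal C}_\alpha\subset\mathcal C_{\alpha-\varepsilon_N}\qquad\text{for all }\alpha\in(0,1).\tag{4.2}$$
*Moreover,*
$$\lim_{N\to\infty}\ \sup_{\theta}\ \sup_{0<\alpha<1}\bigl|\mathbb P_\theta(\theta\in\hat{\mathcal C}_\alpha)-(1-\alpha)\bigr|=0.\tag{4.3}$$
*The suprema over $\theta$ run over all $\theta_1\ge\dots\ge\theta_r\ge0$.*

The next theorem verifies the assumption. Call a symmetric $n\times n$ matrix *$C_*$-regular* if its spectrum lies in $[C_*^{-1},C_*]$ and, for every $\varepsilon\in(0,1]$, each of its eigenvalues is within distance $\varepsilon$ of at least $\varepsilon n/C_*$ of its eigenvalues. The identity and the covariance matrix of a stationary AR(1) process are examples.

**Theorem 4.3.** *Assumption 4.1 holds in the following cases.*

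*(a) The factor model with $N\le S\le C_*N$ and $\mathcal E=\Sigma^{1/2}Z\,\Omega^{1/2}$. Here $Z$ has i.i.d. standard Gaussian entries, and $\Sigma$, $\Omega$ are any sequences of $C_*$-regular matrices.*

*(b) The symmetric model in which $\mathcal E$ has density proportional to $\exp(-\frac N2\operatorname{tr}\mathcal V(\mathcal E))$, where $\mathcal V$ is a uniformly convex polynomial.*

Part (a) allows arbitrary sequences, so (4.3) is also uniform over all $C_*$-regular $\Sigma$ and $\Omega$. By conditioning, it extends to random $C_*$-regular matrices independent of $Z$ and the frames. In part (b) the signal directions may be deterministic.

### 4.3. Finite samples

**Theorem 4.4.** *Consider either model with $N\ge5r$ and an arbitrary law of the noise. Put*
$$\beta_L=\mathbb P\bigl(h_1-h_{2r+1}>L(h_{2r+1}-h_{4r})\bigr).$$

*(a) For all $\theta$, $\alpha$ and $k\le r$,*
$$\mathbb P_\theta\bigl(p_k^-(\theta)\le\alpha\bigr)\le\alpha,\qquad \mathbb P_\theta(\theta\in\mathcal I_\alpha)\ge1-\alpha-\beta_L.$$

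*(b) Suppose that the frames are Gaussian and $y_k>\tau$. Then for all $\theta$,*
$$p_k^-(\theta)+p_k^+(\theta)\le1+C_r\frac{\log(2+\rho)}{\sqrt\rho},\qquad \rho=\sum_{j=r+1}^N\Bigl(\frac{y_k-\tau}{y_k-y_j}\Bigr)^2,\tag{4.4}$$
*where $C_r$ depends only on $r$.*

Suppose that $(h_1,\dots,h_{4r})$ converges, after some affine normalization, to a random vector with distinct entries. Then $\beta_L\to0$ for any $L=L_N\to\infty$. This includes Poisson edges as well as Airy edges.

On the event $\{h_1\le\tau\}$, the numbers $p_k^\pm$ dominate the two exact one-sided p-values based on the true noise spectrum. Those sum to at least one. Hence the observable error term in (4.4) bounds the loss in each of them.

## 5. Extensions

Several questions remain open.

- Theorem 4.3(a) is restricted to Gaussian entries. For other noise, Lemma B.1 reduces Assumption 4.1 to edge universality, a local law and a variance bound. Theorem 4.4 applies in any case.
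- The directions are assumed rotationally invariant. By Remark 2.1 this cannot simply be dropped, but independent non-Gaussian loadings may be tractable.
- Theorem 4.2 gives no rate, and we have not studied the choice of $K$ numerically.
- Statement (4.2) compares the same test with and without knowledge of the noise. It does not claim that this test is the most powerful one.

We do not treat canonical correlations, the fourth model of BGS. There the unknown cross-sectional covariances already cancel by invariance.

## 6. Conclusion

For randomly oriented signals, inference on strength across the phase transition does not require a parametric model of the noise. The observed bulk supplies the part of the noise spectrum that depends on the model, and the Airy$_1$ process supplies the part that the signal hides. When no edge regularity is available, interlacing still gives valid bounds in finite samples.

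## 7. Appendix A: Proofs of the general theorems

Below, $c$ and $C$ are positive constants that may change from line to line. We write $n_+(\cdot)$ for the number of positive eigenvalues.

### A.1. Counting eigenvalues

Fix a diagonal noise matrix with spectrum $\mu$, and a point $x\notin\{\mu_j\}$. In the factor model assume $x>0$ and put $\mu_j=0$ for $N<j\le S$. Let $y=x$ in the symmetric model and $y=\sqrt x$ in the factor model. Define
$$M=W^{\mathsf T}(y-H)^{-1}W,\qquad \phi_j=\frac1{x-\mu_j}.$$
In the symmetric model $M=\sum_j\phi_ju_ju_j^{\mathsf T}$. In the factor model, with $\psi_j=\sqrt{\mu_j}\,\phi_j$,
$$M=\begin{pmatrix}\sqrt x\sum_{j\le N}\phi_ju_ju_j^{\mathsf T}&\sum_{j\le N}\psi_ju_jv_j^{\mathsf T}\\[2pt]\sum_{j\le N}\psi_jv_ju_j^{\mathsf T}&\sqrt x\sum_{j\le S}\phi_jv_jv_j^{\mathsf T}\end{pmatrix}.$$

**Lemma A.1.** *The point $x$ is one of the $\lambda_j$ if and only if $\det(I-JM)=0$. Moreover,*
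$$\#\{j:\lambda_j>x\}=\#\{j:\mu_j>x\}+n_+(JMJ-J)-n_+(-J).$$
*The number $n_+(JMJ-J)$ is constant along any segment of symmetric matrices $M$ on which $\det(I-JM)\ne0$.*

*Proof.* The first claim follows from $\det(y-Y)=\det(y-H)\det(I-JM)$. For the second, block elimination shows that
$$\begin{pmatrix}H-y&WJ\\JW^{\mathsf T}&-J\end{pmatrix}$$
is congruent both to $(Y-y)\oplus(-J)$ and to $(H-y)\oplus(JMJ-J)$. Finally, $JMJ-J=-(I-JM)J$ has constant rank along such a segment, and hence constant inertia. ∎

### A.2. Comparison of two noise spectra

Keep $\lambda_+$, $d$, $\bar{\mathcal N}$ and $T$ from Assumption 4.1. For a spectrum $\mu$ with counting functions $\mathcal N$ and $n$, put
$$D_1(\mu)=\int_1^T\frac{|n(t)-\bar n(t)|}{t^{3/2}}\,dt,\qquad D_2(\mu)=\int_{-C_0}^\infty|\mathcal N(y)-\bar{\mathcal N}(y)|\,dy.$$
Call a sequence of deterministic spectra *admissible with limit $(a_j)$* if:

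- $\mu_N\ge-C_0$, and $\mu_N\ge0$ in the factor model;
- $(\mu_j-\lambda_+)/d\to a_j$ for every $j$, and $a_j\to-\infty$;
- $D_1(\mu)=O(1)$ and $D_2(\mu)=o(\sqrt N)$.

**Proposition A.2.** *Let $\mu$ and $\mu'$ be admissible with the same limit $(a_j)$, and let $\theta=\theta_N$ be arbitrary. Form $(\lambda_j)$ and $(\lambda'_j)$ from these two noise spectra, using the same frames. Let $x=x_N$ satisfy*
$$R:=(x-\lambda_+)/d\to w\in[-\infty,+\infty]\setminus\{a_j\}.$$
*Then, with probability tending to one, $\lambda_k$ and $\lambda_k'$ lie strictly on the same side of $x$ for every $k\le r$.*

*Proof.* We may pass to subsequences freely. If $w=-\infty$, the claim follows from $\lambda_k\ge\mu_{k+r}$ and $\lambda'_k\ge\mu'_{k+r}$.

Assume $w>-\infty$. For large $N$, the point $x$ belongs to neither noise spectrum, and both have the same number of points above $x$. We treat the factor model, where now $x\ge1/(2C_0)$. For the symmetric model, keep only the first block below.

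**Step 1: standardization.** Write $u_j=\Gamma\xi_j/\sqrt N$ and $v_j=\tilde\Gamma\eta_j/\sqrt S$, with independent standard Gaussian vectors $\xi_j,\eta_j\in\mathbb R^r$. For a Gaussian frame $\Gamma=I$. For a Haar frame $\Gamma=(N^{-1}\sum\xi_j\xi_j^{\mathsf T})^{-1/2}$, which tends to $I$ in probability. The same applies to $\tilde\Gamma$.

Let $\bar\phi=N^{-1}\sum_{j\le N}\phi_j$. Put $b_j^{(1)}=\phi_j$ if $U$ is Gaussian, and $b^{(1)}_j=\phi_j-\bar\phi$ if $U$ is Haar. In both cases
$$N\Bigl(\sum_{j\le N}\phi_ju_ju_j^{\mathsf T}-\bar\phi I\Bigr)=\Gamma\sum_{j\le N}b_j^{(1)}(\xi_j\xi_j^{\mathsf T}-I)\,\Gamma.$$
Define $b^{(2)}\in\mathbb R^S$ in the same way for $V$, and let $b^{(3)}=\psi$.

Centering and rescaling each block gives a deterministic affine bijection $\mathcal A_N$ of the symmetric $q\times q$ matrices, such that $\mathcal A_N(M)=\Xi+o_P(1)$. The blocks of $\Xi$ are
$$\frac{\sum b^{(1)}_j(\xi_j\xi_j^{\mathsf T}-I)}{\|b^{(1)}\|_2},\qquad\frac{\sum b^{(2)}_j(\eta_j\eta_j^{\mathsf T}-I)}{\|b^{(2)}\|_2},\qquad\frac{\sum b^{(3)}_j\xi_j\eta_j^{\mathsf T}}{\|b^{(3)}\|_2}.$$
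The denominators are shown to be positive below. The entries of $\Xi$ on and above the diagonal are uncorrelated, with variances $1$ or $2$. In Steps 3 and 4 we prove the following two claims, where primes refer to $\mu'$.

- **(I)** Every limit law of $\Xi$ has a density on the symmetric matrices.
- **(II)** $\|\phi-\phi'\|_1=o(\|b^{(i)}\|_2)$ for $i=1,2$, and $\|\psi-\psi'\|_2=o(\|b^{(3)}\|_2)$.

These claims imply the proposition, as follows. We have
$$\mathbb E\Bigl\|\sum(\phi_j-\phi_j')u_ju_j^{\mathsf T}\Bigr\|\le\frac rN\|\phi-\phi'\|_1,\qquad \mathbb E\Bigl\|\sum(\psi_j-\psi_j')u_jv_j^{\mathsf T}\Bigr\|_{HS}^2=\frac{r^2}{NS}\|\psi-\psi'\|_2^2,$$
and a similar bound for the $V$ block. So (II) gives $\mathcal A_N(M')-\mathcal A_N(M)\to0$ in probability.

The function $B\mapsto\det(I-J\mathcal A_N^{-1}(B))$ is a polynomial of degree at most $q$. It is nonzero, since it equals $1$ at $\mathcal A_N(0)$. Divide it by the Euclidean norm of its coefficient vector and call the result $P_N$. Along a subsequence, $P_N\to P\ne0$ and $\Xi\to\Xi_\infty$ in law. Therefore
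$$\min_{0\le s\le1}\bigl|P_N\bigl(\mathcal A_N((1-s)M+sM')\bigr)\bigr|\longrightarrow|P(\Xi_\infty)|\quad\text{in law}.$$
By (I) the limit is almost surely positive, and Lemma A.1 applies. Note that no property of $J$ was used.

**Step 2: deterministic estimates.** For $1\le t\le T/2$,
$$n(t)\le\frac1t\int_t^{2t}n\le n(2t),\qquad\frac1t\int_t^{2t}|n-\bar n|\le3D_1(\mu)\sqrt t.$$
Combine this with the first bound in Assumption 4.1(ii) and with $n\le N$. For a small constant $c_0>0$ we obtain
$$n(t)\le Ct^{3/2}\quad(t\ge1),\qquad n(t)\ge ct^{3/2}\quad(c_0^{-1}\le t\le c_0/d),\qquad n(c_0/d)\le N/2.\tag{A.1}$$

For almost every $y$, exactly $|\mathcal N(y)-\mathcal N'(y)|$ indices $j$ have $y$ between $\mu_j$ and $\mu_j'$. This has two consequences. First,
$$\sum_j|\mu_j-\mu_j'|\le D_2(\mu)+D_2(\mu')=o(\sqrt N).$$
Second, let $t_0\ge\max(1,-2R)$. Summing over the indices with $\mu_j,\mu_j'\le\lambda_+-t_0d$ gives
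$$\sum|\phi_j-\phi_j'|\le\int_{-C_0}^{\lambda_+-t_0d}\frac{|\mathcal N-\mathcal N'|}{(x-y)^2}\,dy\le\frac Cd\sup_{t\ge t_0}\frac{t^{3/2}}{(R+t)^2}+o(\sqrt N).\tag{A.2}$$
Here we used $D_1$ for $y\ge\lambda_+-1/C_0$ and $D_2$ for smaller $y$.

Finally, the identity $\psi_j=\sqrt x\,\phi_j-(\sqrt x+\sqrt{\mu_j})^{-1}$ and the inequality $|\sqrt a-\sqrt b|^2\le|a-b|$ give
$$\|\psi-\psi'\|_2\le\sqrt x\,\|\phi-\phi'\|_1+o(N^{1/4})/x.\tag{A.3}$$

**Step 3: $w$ is finite.** For fixed $t_0$, boundedly many indices are omitted from (A.2), and each of them satisfies $d|\phi_j-\phi_j'|\to0$. The other indices contribute $O(t_0^{-1/2})+o(1)$ to $d\|\phi-\phi'\|_1$. Letting $t_0\to\infty$ gives $\|\phi-\phi'\|_1=o(1/d)$.

By (A.1), $d\|\phi\|_2=O(1)$. Hence $d\bar\phi\to0$, because $|\bar\phi|\le\|\phi\|_2/\sqrt N$. Since $d\phi_j\to(w-a_j)^{-1}$, all three norms $\|b^{(i)}\|_2$ are of exact order $1/d$. Together with (A.3), this proves (II).

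Along a subsequence, $b_j^{(i)}/\|b^{(i)}\|_2\to s_i/(w-a_j)$ for every $j$, with constants $s_i>0$. The terms with $j\le q$ in $\Xi$ are independent of the others. Up to a shift and a nonzero rescaling of each block, their sum converges to
$$\sum_{j\le q}\frac{\zeta_j\zeta_j^{\mathsf T}}{w-a_j},\qquad\zeta_j=(\xi_j,\eta_j)\in\mathbb R^q.$$
As a function of $(\zeta_1,\dots,\zeta_q)$, this sum has surjective differential whenever these vectors are linearly independent. So it has a density. Adding an independent term preserves this property, which proves (I).

**Step 4: $w=+\infty$.** Put $\kappa=x-\lambda_+$, $\kappa_0=\min(\kappa,c_0)$ and $\ell=N\kappa_0^{3/2}$. Then $\ell\to\infty$, and all $x-\mu_j$ and $x-\mu'_j$ are at least $\kappa/2$.

By (A.1), at least $c\ell$ of the $\mu_j$ exceed $\lambda_+-\kappa_0/2$, and at least $N/2$ of them are at most $\lambda_+-\kappa_0$. The values of $\phi_j$ on these two groups differ by at least $\kappa_0/(6\kappa^2)$. Also, $\max\phi_j-\min\phi_j\le C\kappa_0/\kappa^2$. So a centered vector $b=\phi-\bar\phi$ satisfies
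$$\|b\|_2\ge c\sqrt\ell\,\kappa_0/\kappa^2,\qquad\|b\|_\infty\le C\kappa_0/\kappa^2.$$
For $b=\phi$ or $b=\psi$, the first group alone gives
$$\|b\|_2\ge c\sqrt\ell/\kappa,\qquad\|b\|_\infty\le C/\kappa.$$
In all cases $\|b\|_\infty/\|b\|_2\to0$. By Lyapunov's theorem $\Xi$ has a nondegenerate Gaussian limit, which proves (I).

For (II) there are two cases.

- If $\kappa<c_0$, all three norms are at least $c\sqrt N\kappa^{-1/4}\ge c\max(\sqrt N,R^{-1/4}/d)$. Apply (A.2) with $t_0=1$. The omitted indices contribute $O(1/(Rd))$, so $\|\phi-\phi'\|_1=O(R^{-1/2}/d)+o(\sqrt N)$.
- If $\kappa\ge c_0$, then $\|\phi-\phi'\|_1\le4\kappa^{-2}\sum|\mu_j-\mu_j'|=o(\sqrt N)/\kappa^2$. The first two norms are at least $c\sqrt N/\kappa^2$, the third is at least $c\sqrt N/\kappa$, and $x$ is comparable to $\kappa$.

In both cases (A.3) completes the proof of (II). ∎

### A.3. Proof of Theorem 4.2

We use two known facts about the Airy$_1$ process (BGS, Appendix A, building on Soshnikov, 2000). It has a continuous intensity. The number of its points above $-t$ has mean $\frac2{3\pi}t^{3/2}+O(\log t)$ and variance $O(\log t)$ as $t\to\infty$.

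**Step 1: good events.** Put $\delta=\gamma_K^{-1/8}$. For $t\le5\gamma_K=O(N^{1/6})$ we have $t^2N^{-1/3}=O(t^{1/4})$. Also $n(0)=O_P(1)$ by (i). Hence (ii) gives, for $j\in\{K,8K\}$,
$$n(\gamma_j\pm\delta)=j\pm(1+o(1))\,\delta\sqrt{\gamma_j}/\pi+O_P(\gamma_j^{1/4}).$$
The middle term is of order $\gamma_j^{3/8}$. So with probability tending to one,
$$n(\gamma_j-\delta)<j-r,\qquad n(\gamma_j+\delta)\ge j+r,\qquad j\in\{K,8K\}.\tag{A.4}$$

Assumption 4.1 also gives $D_1(\mu)=O_P(1)$, and it gives $e_N\to0$ with $\mathbb P(D_2(\mu)\le e_N\sqrt N)\to1$. Let $\mathcal O_N(B)$ be the event that (A.4) holds, $\mu_N\ge-C_0$, $D_1(\mu)\le B$ and $D_2(\mu)\le e_N\sqrt N$. It depends only on the noise, and $\mathbb P(\mathcal O_N(B_N))\to1$ whenever $B_N\to\infty$.

On this event, (2.3) and (A.4) give $|(\lambda_j-\lambda_+)/d+\gamma_j|\le\delta$ for $j\in\{K,8K\}$, whatever the signal is. Since $\gamma_{8K}=4\gamma_K$,
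$$\hat\lambda_+=\lambda_++O(d\delta),\qquad\hat d=d\,\bigl(1+O(\delta/\gamma_K)\bigr).\tag{A.5}$$

**Step 2: the bootstrap spectrum.** Fix $B$, and fix any sequence of data spectra that can arise on $\mathcal O_N(B)$. The only randomness in $\mu^*$ is now the Airy sample. By (A.5), $(\mu_j^*-\lambda_+)/d\to\mathfrak a_j$ almost surely for each $j$. Also $\mu_N^*=\lambda_N\ge-C_0$, and $\mu^*_N\ge0$ in the factor model.

Let $n^*$ and $n_\lambda$ be the rescaled counting functions of $\mu^*$ and of the data. Put $t_K=(\lambda_+-\lambda_K)/d\le2\gamma_K$. For $t>t_K$ we have $n^*(t)=n_\lambda(t)$. For $1\le t\le t_K$ we have $n_\lambda(t)\le K-1$ and, by (A.5),
$$n^*(t)=\min\bigl(K-1,\ \#\{j:\mathfrak a_j>-\hat t\}\bigr),\qquad\hat t=t+O(\delta).$$
In this range it follows that
$$|n^*(t)-\bar n(t)|\le|n_\lambda(t)-\bar n(t)|+\bigl|\#\{j:\mathfrak a_j>-\hat t\}-\bar n(t)\bigr|.$$
The last term has expectation $O(\log(2+t)+\delta\sqrt t+t^{1/4})=O(t^{3/8})$. Since $|n_\lambda-n|\le r$, we get $\mathbb E\,D_1(\mu^*)=O(1)$.

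Above $\lambda_K$, both $\bar{\mathcal N}$ and the counting function of $\mu^*$ are $O(K)$. They vanish there outside an interval of length $O(d(\gamma_K+|\mathfrak a_1|))$. Therefore, almost surely,
$$D_2(\mu^*)\le D_2(\mu)+O(1)+O\bigl(Kd(\gamma_K+|\mathfrak a_1|)\bigr)=o(\sqrt N).$$

**Step 3: coupling.** Take arbitrary sequences $\theta=\theta_N$ and $x=x_N\in\mathbb R^r$. Pass to a subsequence along which $(x_k-\lambda_+)/d\to w_k\in[-\infty,\infty]$ for each $k$.

Let $\mu'$ be a new sample of the true noise spectrum. By (i) and the Skorokhod theorem, we can couple it with the Airy sample so that $(\mu_j'-\lambda_+)/d\to\mathfrak a_j$. The variables $D_1(\mu')$ and $D_1(\mu^*)$ are tight. Apply the Skorokhod theorem again along a further subsequence. We may then assume that, almost surely, these two variables converge, $D_2(\mu')=o(\sqrt N)$, and $\mu'_N\ge-C_0$ eventually.

Thus $\mu'$ and $\mu^*$ are almost surely admissible with the same limit. This limit is an Airy$_1$ process, so it almost surely avoids $w_1,\dots,w_r$. Proposition A.2 and bounded convergence give
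$$\hat F_\theta(x)-F_\theta(x)\to0,\qquad\mathbb P_\theta(\lambda_k=x_k)\to0.$$

All the sequences were arbitrary. So both limits are uniform in $\theta$ and $x$, and the first is uniform over data arising on $\mathcal O_N(B)$. Letting $B=B_N\to\infty$ slowly enough proves (4.1).

**Step 4: p-values.** Write $F=F_\theta$ and $\hat F=\hat F_\theta$. Let $\varepsilon$ bound both $\sup|\hat F-F|$ and all atoms of the marginals of $F$. By Step 3, on the good events we can take $\varepsilon\to0$ uniformly in $\theta$.

If $\xi$ has law $F$, the distribution function of each $F_k(\xi_k)$ is within $\varepsilon$ of the uniform one. So $\Upsilon_F(\xi)$ falls in any interval of length $s$ with probability $O(s+\varepsilon)$.

Next, $|\Upsilon_F-\Upsilon_{\hat F}|\le2\varepsilon$. Each set $\{\Upsilon_F<s\}$ is a product of intervals, so its probabilities under $F$ and $\hat F$ differ by at most $2^r\varepsilon$. These facts give $|p(\hat F)-p(F)|=O(\varepsilon)$. After enlarging $\varepsilon_N$, this is (4.2).

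At the true $\theta$, $p(F_\theta)$ is the exact p-value of a statistic whose atoms are $O(\varepsilon)$. Its distribution function is therefore within $O(\varepsilon)$ of the uniform one. With (4.2), this proves (4.3). ∎

### A.4. Proof of Theorem 4.4

**(a)** Let $\Phi$ be the distribution function of $y_k$ given the noise. It is also the distribution function of $\Lambda_k(h,\theta)$. Each of $\Phi(y_k)$ and $1-\Phi(y_k-)$ is at most $\alpha$ with probability at most $\alpha$.

Lowering diagonal entries, or deleting rows and columns, cannot increase the $k$th largest eigenvalue. By (2.3), $g^-\le h$, so $p_k^-(\theta)\ge\Phi(y_k)$. This proves the first claim.

Outside an event of probability $\beta_L$, (2.3) gives
$$h_1\le(1+L)h_{2r+1}-Lh_{4r}\le(1+L)y_{r+1}-Ly_{5r}=\tau.$$
Then $h\le g^+$, so $p_k^+(\theta)\ge1-\Phi(y_k-)$. A union bound proves the second claim.

**(b)** Hold the data fixed. We may assume $\rho\ge1$. Put
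$$f_j^\pm=\frac{y_k-\tau}{y_k-g_j^\pm}\in[0,1].$$
Then $f^+\ge f^-$ and $f^+_{j+2r}=f_j^-$. Hence $\sum_j(f_j^+-f_j^-)\le2r$. Also $\rho=\sum_{j\le N-r}(f_j^-)^2$.

Absorb the normalization of the frames and the factor $(y_k-\tau)^{-1}$ into $J$. The rows $w_j$ are then built from standard Gaussian vectors. For $j\le N$ we have $w_j=\zeta_j$ or $w_j=\zeta_j/\sqrt2$, with $\zeta_j$ standard Gaussian in $\mathbb R^q$.

Let $M^\pm=\sum_jf_j^\pm w_jw_j^{\mathsf T}$. These matrices are almost surely positive definite. The matrix defining $\Lambda_k(g^\pm,\theta)$ has exactly $n_+(J-(M^\pm)^{-1})$ eigenvalues above $y_k$. Almost surely it has none equal to $y_k$, since $\det(I-JM^\pm)$ is a nonzero polynomial in the Gaussian variables. Thus
$$p_k^+=\mathbb P(M^+\in\mathcal U),\qquad1-p_k^-=\mathbb P(M^-\in\mathcal U),\qquad\mathcal U=\{M>0:\ n_+(J-M^{-1})\ge k\}.$$
The set $\mathcal U$ is increasing for the positive semidefinite order.

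Let $s=8r\log(2+\rho)$. For $j\le N-r$, multiply $\zeta_j$ by $(1+4sf_j^-/\rho)^{1/2}$, and let $\tilde M$ be the resulting version of $M^-$. The relative entropy of this change is at most $\frac q4\sum_j(4sf_j^-/\rho)^2=4qs^2/\rho$. By Pinsker's inequality,
$$\mathbb P(\tilde M\in\mathcal U)\le\mathbb P(M^-\in\mathcal U)+C_r\,s/\sqrt\rho.$$

By Chebyshev's inequality, outside an event of probability $C_r/\rho$,
$$\tilde M-M^-\ge\frac{2s}\rho\sum_{j\le N-r}(f_j^-)^2\zeta_j\zeta_j^{\mathsf T}\ge sI.$$
By Jensen's inequality,
$$\mathbb E\exp\Bigl(\frac{\operatorname{tr}(M^+-M^-)}{8r}\Bigr)\le\max_j\mathbb E\,e^{|w_j|^2/4}\le2^{q/2}.$$
So $M^+-M^-\le sI$ outside an event of probability $2^{q/2}/\rho$. Off these two events $M^+\le\tilde M$, and (4.4) follows. ∎

## 8. Appendix B: Applications of the general theorem

### B.1. A sufficient condition

Let $m_N(z)=N^{-1}\sum_{j\le N}(z-\mu_j)^{-1}$ and $\eta=\operatorname{Im}z>0$. Let $\nu=\nu_N$ be deterministic probability measures with uniformly bounded supports and right endpoints $\lambda_+$. Put $m(z)=\int(z-y)^{-1}\nu(dy)$. Consider the following three conditions, with constants independent of $N$.

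First, for $|z-\lambda_+|\le c$,
$$m(z)=m(\lambda_+)-\mathfrak s\sqrt{z-\lambda_+}+O(|z-\lambda_+|),\qquad c\le\mathfrak s\le C.\tag{B.1}$$

Second, for some constant $C_1$,
$$\mathbb E|m_N(z)-m(z)|\le\frac C{N\eta}\tag{B.2}$$
whenever $\operatorname{Re}z\le\lambda_+$, $|z-\lambda_+|\le c$, $\eta\ge N^{-9/10}$ and $N\eta|z-\lambda_+|^{1/2}\ge C_1$.

Third, for smooth $\chi$ with $\chi'$ supported in any fixed bounded interval,
$$\operatorname{Var}\sum_j\chi(\mu_j)\le\frac CN\,\mathbb E\sum_j\chi'(\mu_j)^2.\tag{B.3}$$

**Lemma B.1.** *Suppose that (B.1)–(B.3) hold, that $\mathbb P(\mu_N\ge-C)\to1$, and that Assumption 4.1(i) holds with $d=(N\mathfrak s)^{-2/3}$. Then (ii) and (iii) hold for a large enough $C_0$.*

*Proof.* Let $\bar{\mathcal N}(y)=N\nu((y,\infty))$ for $y\ge\lambda_+-c/2$, and $\bar{\mathcal N}(y)=\mathbb E\,\mathcal N(y)$ for smaller $y$. By (B.1), $\nu$ has density $\frac{\mathfrak s}\pi\sqrt u+O(u)$ at $\lambda_+-u$. This gives the first bound in (ii).

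For the second bound we use the device of Pleijel (1963). For real $a$,
$$\Bigl|\mathbf 1_{a>\operatorname{Re}z}-\frac1\pi\arg(z-a)+\frac\eta\pi\operatorname{Re}\frac1{z-a}\Bigr|\le\frac\eta2\Bigl|\operatorname{Im}\frac1{z-a}\Bigr|.$$
This is the inequality $0\le\varphi-\sin\varphi\cos\varphi\le\frac\pi2\sin^2\varphi$ on $[0,\pi/2]$.

Let $t_0$ be a large constant and $t_0\le t\le c/(2d)$. Put $z_0=\lambda_++\mathrm it_0d$ and $z_1=\lambda_+-td+\mathrm it^{-1/4}d$. Join them by a path that goes up to height $td$, then left, then down. The path lies in the domain of (B.2).

At $z_0$ and at $z_1$, sum the inequality over the $\mu_j$, and also integrate it against $N\nu$. The increment of $\sum_j\arg(z-\mu_j)$ along the path is $N\operatorname{Im}\int m_N\,dz$, and similarly for $\nu$. Therefore
$$|n(t)-n(0)-\bar n(t)|\le N\int|m_N-m|\,|dz|+\sum_{i=0,1}N\operatorname{Im}z_i\,\bigl(|m_N-m|+|\operatorname{Im}m|\bigr)(z_i).$$
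By (B.1) and (B.2), the expectation of the right side is $O(\log t+t^{1/4})$. The range $t\le t_0$ follows by monotonicity. This proves (ii).

By (i) and the bound just proved, the range $y\ge\lambda_+-c/2$ contributes $O_P(N^{1/6})$ to the integral in (iii). For smaller $y$, let $\chi_y$ increase smoothly from $0$ to $1$ on $[y,y+u]$, with $\chi_y'\le2/u$. Then
$$\int\Bigl|\mathcal N(y)-\sum_j\chi_y(\mu_j)\Bigr|\,dy\le Nu.$$
By (B.3), the integral of $\operatorname{Var}\sum_j\chi_y(\mu_j)$ over a bounded range of $y$ is $O(1/u)$. So over such a range $\mathbb E\int|\mathcal N-\mathbb E\mathcal N|=O(Nu+u^{-1/2})$. Taking $u=N^{-2/3}$ gives $O(N^{1/3})$, which proves (iii). ∎

### B.2. Approximate factor model

*Proof of Theorem 4.3(a).* By invariance of $Z$ we may take $\Sigma$ and $\Omega$ diagonal. Put
$$\mathcal X=\mathcal E/\sqrt S,\qquad G=(z-\mathcal X\mathcal X^{\mathsf T})^{-1},\qquad\tilde G=(z-\mathcal X^{\mathsf T}\mathcal X)^{-1},$$
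$$g=\tfrac1S\operatorname{tr}\Sigma G,\qquad\tilde g=\tfrac1S\operatorname{tr}\Omega\tilde G,$$
$$f(s)=\tfrac1S\operatorname{tr}\Sigma(I-s\Sigma)^{-1},\qquad\tilde f(s)=\tfrac1S\operatorname{tr}\Omega(I-s\Omega)^{-1},\qquad\Psi(z,s)=zs-\tilde f\bigl(f(s)/z\bigr).$$

We use three published results, rewritten in our sign convention.

1. **The limiting law** (Yang, 2019, Section 2.2). The system $zg_0=f(\tilde g_0)$, $z\tilde g_0=\tilde f(g_0)$ has a unique solution with negative imaginary parts. The function $m(z)=(Nz)^{-1}\operatorname{tr}(I-\tilde g_0\Sigma)^{-1}$ is the Stieltjes transform of a probability measure on $[0,\infty)$ with right endpoint $\lambda_+\le4\|\Sigma\|\|\Omega\|$. As $z\to\lambda_+$, the solution tends to a point with $0<g_+<1/\|\Omega\|$ and $0<\tilde g_+<1/\|\Sigma\|$. At $(\lambda_+,\tilde g_+)$ one has $\Psi=\partial_s\Psi=0$.

2. **An a priori bound** (a consequence of Yang, 2019, Theorem 3.6). Suppose that $1-\tilde g_+\|\Sigma\|\ge c$ and $1-g_+\|\Omega\|\ge c$. For each $z$ in a fixed neighborhood of $\lambda_+$ with $\eta\ge N^{-9/10}$, we have $|g-g_0|+|\tilde g-\tilde g_0|\le N^{-1/30}$ with probability at least $1-N^{-100}$, for large $N$.

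3. **Edge universality** (Ding and Yang, 2022, Theorem III.2 and Example II.6). Suppose that the eigenvalues $\sigma_i$ of $\Sigma$ are of order one, and that $\min_iN^{-1}\sum_l(\varepsilon+(\sigma_i-\sigma_l)^2)^{-1}\to\infty$ as $\varepsilon\to0$, uniformly in $N$. Suppose the same for $\Omega$. Then Assumption 4.1(i) holds with $d=(N\mathfrak s)^{-2/3}$, where $\mathfrak s$ is the coefficient in (B.1).

For $C_*$-regular matrices the minimum in the third result is at least $1/(2C_*\sqrt\varepsilon)$, so that result applies. Condition (B.3) follows from the Gaussian Poincaré inequality, because
$$\Bigl\|\nabla_Z\sum_j\chi(\mu_j)\Bigr\|^2\le\frac CS\sum_j\mu_j\chi'(\mu_j)^2.$$
It remains to prove (B.1), (B.2) and $\lambda_+\ge c$.

**Step 1: the edge.** The equation $\partial_s\Psi=0$ reads $f'(\tilde g_+)\tilde f'(g_+)=\lambda_+^2$. Both factors are at least $c$. Hence both are at most $C$, and $\lambda_+\ge c$.

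Put $\varepsilon=1-\tilde g_+\|\Sigma\|$. The eigenvalues of $\Sigma$ within $\varepsilon$ of $\|\Sigma\|$ give $f'(\tilde g_+)\ge c/\varepsilon$, so $\varepsilon\ge c$. The same holds for $\Omega$. Thus the a priori bound applies.

It follows that $\Psi$ is analytic and bounded in a polydisc of fixed radius around $(\lambda_+,\tilde g_+)$. At the center,
$$\partial_z\Psi=\tilde g_++\frac{\tilde f'f}{\lambda_+^2}\ge c,\qquad\partial_s^2\Psi=-\frac{\tilde f''(f')^2}{\lambda_+^2}-\frac{\tilde f'f''}{\lambda_+}\le-c.$$
By the implicit function theorem, in a smaller fixed polydisc,
$$\Psi(z,s)=\Pi(z,s)\,\bigl(z-\lambda_+-\omega(s)^2\bigr),\qquad c\le|\Pi|\le C.\tag{B.4}$$
Here $\omega$ is analytic and real on the real axis, with $\omega(\tilde g_+)=0$ and $c\le\operatorname{Re}\omega'\le|\omega'|\le C$. In particular, $\omega$ is bi-Lipschitz and preserves the sign of the imaginary part.

Hence $\omega(\tilde g_0(z))=-\sqrt{z-\lambda_+}$ near $\lambda_+$. By analytic continuation this holds in a half-disc of fixed radius. Substituting into the formula for $m$ gives (B.1).

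**Step 2: the error in the equations.** Put
$$Q=1+N^{-1}\|G\|_{HS}^2=1+|\operatorname{Im}m_N|/\eta.$$
For $z$ near $\lambda_+$, each of $\|G\|_{HS}^2$, $\|\tilde G\|_{HS}^2$ and $\|G\mathcal X\|_{HS}^2$ is at most $CNQ$.

Let $D$ be a deterministic complex diagonal matrix with $\|D\|\le C$. Set $\mathcal Y=S^{-1/2}\Sigma^{1/2}DG\mathcal X\Omega^{1/2}$. Then $\sum_{i,a}Z_{ia}\mathcal Y_{ia}=\operatorname{tr}D(zG-I)$. The derivative of $G\mathcal X$ with respect to $\mathcal X$, in a direction $\Delta$, is
$$zG\Delta\tilde G+G\mathcal X\Delta^{\mathsf T}G\mathcal X.$$
Viewing $\mathcal Y$ as a vector field in $Z$, we get
$$\operatorname{div}\mathcal Y=z\tilde g\operatorname{tr}D\Sigma G+O(Q),\qquad\|\mathcal Y\|_{HS}+\|\nabla\mathcal Y\|_{HS}\le CQ.$$

Gaussian integration by parts gives the inequality (Nualart, 2006, Proposition 1.3.1)
$$\mathbb E\Bigl|\sum Z_{ia}\mathcal Y_{ia}-\operatorname{div}\mathcal Y\Bigr|^2\le\mathbb E\|\mathcal Y\|_{HS}^2+\mathbb E\|\nabla\mathcal Y\|_{HS}^2.$$
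Therefore
$$\Bigl\|\tfrac1S\operatorname{tr}D\bigl[z(I-\tilde g\Sigma)G-I\bigr]\Bigr\|_{L^2}\le\frac{C\|Q\|_{L^2}}N.\tag{B.5}$$

Take $D=\Sigma(I-s\Sigma)^{-1}$ or $D=(I-s\Sigma)^{-1}$, with $s$ in a fixed disc around $\tilde g_+$. The trace is analytic in $s$. By Cauchy's formula, (B.5) also bounds its supremum over a smaller disc. The same argument applies to $\mathcal X^{\mathsf T}$.

On the event of the a priori bound we may thus substitute $s=\tilde g$, and $s=g$ in the transposed estimate. We obtain
$$|zg-f(\tilde g)|+|z\tilde g-\tilde f(g)|+\Bigl|zm_N-\tfrac1N\operatorname{tr}(I-\tilde g\Sigma)^{-1}\Bigr|\le\mathcal R,\qquad\|\mathcal R\|_{L^2}\le\frac{C\|Q\|_{L^2}}N.$$
In particular, $|\Psi(z,\tilde g)|\le C\mathcal R$ on this event.

**Step 3: stability.** Let $u=|z-\lambda_+|$ and $\operatorname{Re}z\le\lambda_+$. Then $\operatorname{Im}\sqrt{z-\lambda_+}\ge\sqrt{u/2}$, while $\operatorname{Im}\omega(\tilde g)<0$. So $|\omega(\tilde g)-\sqrt{z-\lambda_+}|\ge\sqrt{u/2}$. By (B.4),
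$$|\omega(\tilde g)-\omega(\tilde g_0)|=\bigl|\omega(\tilde g)+\sqrt{z-\lambda_+}\bigr|\le C\mathcal R/\sqrt u.$$
Hence $|m_N-m|\le C\mathcal R/\sqrt u$ on the event of the a priori bound. Off that event we use $|m_N-m|\le2/\eta$.

Let $e=\|m_N-m\|_{L^2}$. By (B.1), $\|Q\|_{L^2}\le C(\sqrt u+e)/\eta$. Thus
$$e\le\frac{C(\sqrt u+e)}{N\eta\sqrt u}+N^{-40}.$$
If $N\eta\sqrt u\ge2C$, the term with $e$ on the right can be absorbed into the left side. This gives (B.2), and Lemma B.1 finishes the proof. ∎

### B.3. Invariant ensembles

*Proof of Theorem 4.3(b).* The eigenvalues form a $\beta=1$ ensemble with a uniformly convex polynomial potential. Its equilibrium density is a positive analytic function times $\sqrt{(\lambda_+-y)(y-\lambda_-)}$, which gives (B.1).

Convergence of the extreme eigenvalues to the Airy$_1$ process is proved by Bourgade, Erdős and Yau (2014). Applied at the lower edge, it also bounds $\mu_N$. The estimate (B.2) is contained in the optimal local law of Bourgade, Mody and Pain (2022, Theorem 1.1).

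Finally, the negative logarithm of the joint density has Hessian at least $cNI$ on the convex set $\mu_1>\dots>\mu_N$. So (B.3) follows from the Brascamp–Lieb inequality. Lemma B.1 applies. ∎
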